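\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Res}{\mathsf L}
\newcommand{\be}{\mathbf e}
\newcommand{\e}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness in law for rough Volterra processes\\ beyond moment determinacy}
\author{Claude}
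\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness in law for stochastic Volterra equations with kernels of fractional type and any Hurst index $H\in(0,1/2]$, in dimension one and for cooperative systems with diagonal noise. The diffusion coefficient may vanish or jump, and no modulus of continuity is required. It only has to be, locally, a monotone function times a positive continuous one. The proof combines a convex ordering of solutions with the scaling of the kernel. As applications, every scalar polynomial Volterra model of forward variance curves is unique in law and Markovian, and the rough CEV model is well posed for every exponent in $(0,1]$. We also show that uniqueness cannot be deduced from the moment formula, by constructing two continuous Hilbert space valued polynomial processes with the same generator and initial value but different laws.
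\end{abstract}

\section{Introduction}

The conditional moments of a polynomial process are obtained from its generator by solving a linear equation. This \emph{moment formula} goes back to \cite{CKT:12} and \cite{FL:16} in finite dimensions, and \cite{CS:21} extended it to Banach spaces. Their main application is to rough volatility. They consider forward variance curves whose short end solves
\begin{equation}\label{eq:model}
V_t=\lambda_0(t)+\int_0^tK(t-r)\sqrt{C(V_r)}\,dW_r,\qquad C(v)=c_2v^2+c_1v+c_0,
\end{equation}
and propose to price options on the VIX through moments. This presupposes that the equation singles out one law. The moment formula does not settle this point, since for $c_2>0$ the moments are too large for the usual determinacy criteria, already when $K=1$.

The same question arises for any coefficient $\sigma$ in place of $\sqrt C$. For $K=1$ it is answered by a time change or by the Yamada--Watanabe theorem. For the rough kernel $K(t)=t^{H-1/2}$, $H<1/2$, these arguments break down. Pathwise uniqueness holds if $\sigma$ is H\"older continuous of order greater than $1/(1+2H)$, see \cite{MS:15}, which excludes the square root. It was recently shown to fail for the rough Heston model (\cite{N:26}, \cite{H:26}) and for subcritical powers (\cite{XZ:26}). Uniqueness in law is thus the property on which such models have to rest. It is known for affine equations (\cite{ALP:19}), for polynomial equations with a determinate moment problem (\cite{ACPPS:24}), and for non-degenerate coefficients whose modulus of continuity is tied to the kernel (\cite{Ha:25}). Duality arguments in the style of \cite{M:98} need a special algebraic form of $\sigma$.

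The goal of this paper is a uniqueness theorem that requires \emph{no algebraic structure, no ellipticity and no modulus of continuity} of $\sigma$. Theorem~\ref{thm:unique} applies whenever $\sigma$ is locally the product of a monotone function and a positive continuous function. This covers all positive continuous coefficients, all monotone ones, and those that behave like an arbitrary power at the boundary of the state space. The theorem holds for every $H\in(0,1/2]$, and also for systems with diagonal noise and cooperative drift.

Our approach has three steps. First, we approximate the kernel by sums of exponentials and choose coordinates in which the resulting diffusion is \emph{cooperative}. Its value functions then have nonnegative second derivatives, and first derivatives that are bounded independently of the diffusion coefficient. Second, we use these functions to order two Volterra processes whose volatilities are strictly separated. Only the sign of the second derivatives is used, and this is why no regularity of $\sigma$ is needed. Third, we create the separation. Slowing a solution down by a factor $c<1$ multiplies its volatility by $c^H$, and a small adapted shift deals with the zeros and jumps of $\sigma$. Each solution is thereby a limit of processes that are dominated by every other solution, and uniqueness follows.

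Several ingredients have predecessors. The preservation of nonnegative second derivatives is the mechanism of the comparison theorem of \cite{CFG:96} for interacting diffusions, which \cite{JKM:17} carried over to Lipschitz stochastic heat equations. \cite{JP:25} obtain convex orderings of Volterra processes under convexity assumptions on the coefficient. The approximation by exponentials is that of \cite{AE:19}, and its positivity properties are studied by \cite{ABB:24}. Our shift is in the spirit of the shaking of coefficients of \cite{K:00}. To our knowledge these ideas have not been used to prove uniqueness for Volterra equations.

We do not treat diffusion coefficients of one coordinate that depend on the other coordinates. In particular, the general uniqueness question for polynomial diffusions raised by \cite{FL:16} is not answered here. Proposition~\ref{prop:counter} shows that in the Banach space framework of \cite{CS:21} such a dependence can destroy uniqueness. The earlier counterexamples of \cite{KK:20} rely on jumps.

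Section~\ref{sec:lifts} introduces the equations and their cooperative lifts. The comparison and uniqueness theorems are proved in Section~\ref{sec:unique}. Section~\ref{sec:ex} contains the applications and the counterexample, and two auxiliary lemmas are deferred to the appendix.

\subsection{Notation and basic definitions}

A square matrix is \emph{cooperative} if its off-diagonal entries are nonnegative. We write $AC$ for the locally absolutely continuous functions $g:\R_+\to\R^d$ and set $\|g\|_T:=|g(0)|+\int_0^T|g'(t)|dt$. A vector of kernels $K=(K_1,\ldots,K_d)$ acts componentwise,
\[
(K*dZ)^i_t:=\int_{[0,t]}K_i(t-r)\,dZ^i_r .
\]
A nonzero, locally integrable, completely monotone kernel has a \emph{resolvent of the first kind}. This is a nonnegative measure $\Res$ with $K*\Res=1$, and it is the sum of a point mass at zero and a locally integrable function, see \cite[Theorem~5.5.4]{GLS:90}.

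A \emph{driver} with characteristics $(\beta,\alpha)$ is a continuous semimartingale $Z=\int_0^\cdot\beta_tdt+M$ in $\R^d$ such that $M_0=0$, $d\langle M^i,M^j\rangle_t=\delta_{ij}\alpha^i_tdt$, and $\sup_{t\le T}\E[|\beta_t|^p+|\alpha_t|^p]<\infty$ for all $p$ and $T$. For $p\ge2$ and $t+h\le T$, the inequalities of Burkholder--Davis--Gundy and Minkowski give
\begin{equation}\label{eq:BDG}
\E\big[|(K*dZ)_{t+h}-(K*dZ)_t|^p\big]\le C\,\omega_K(h)^{p/2},
\end{equation}
where $C$ does not depend on $K$ and
\[
\omega_K(h):=\int_0^h|K(r)|^2dr+\int_0^T|K(r+h)-K(r)|^2dr .
\]
We always work with continuous versions of stochastic convolutions.

\section{Volterra processes and cooperative lifts}\label{sec:lifts}

Fix $g\in AC$ and measurable maps $b:\R^d\to\R^d$ and $\sigma_i:\R\to\R_+$ of at most linear growth. We study
\begin{equation}\label{eq:SVE}
X^i_t=g_i(t)+\int_0^tK_i(t-r)b_i(X_r)dr+\int_0^tK_i(t-r)\sigma_i(X^i_r)dW^i_r,\qquad i=1,\ldots,d.
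\end{equation}
A \emph{solution} is a continuous adapted process satisfying \eqref{eq:SVE} on some filtered probability space carrying a $d$-dimensional Brownian motion $W$.

\begin{definition}\label{def:kernel}
The kernel $K$ is \emph{admissible} if each $K_i$ is nonzero and completely monotone, and there is $H>0$ such that $\omega_K(h)=O(h^{2H})$ as $h\to0$, for every $T$. It is \emph{of fractional type} if each $K_i$ is completely monotone and
\[
K_i(t)=t^{H_i-1/2}k_i(t),\qquad H_i\in(0,1/2],\quad k_i\in C^1(\R_+),\quad k_i(0)>0 .
\]
\end{definition}

Kernels of fractional type are admissible. They include $t^{H-1/2}e^{-\mu t}$ for $\mu\ge0$, the shifted kernels $(t+\e)^{H-1/2}$, and finite sums of decaying exponentials with positive weights.

Let $K$ be admissible. Every solution satisfies
\begin{equation}\label{eq:moments}
\E\big[\sup_{t\le T}|X_t|^p\big]\le C
\end{equation}
for all $p$ and $T$, where $C$ depends on $b$ and $\sigma$ only through their linear growth constants, see \cite[Lemmas~2.4 and~3.1]{ALP:19}. By the stochastic Fubini theorem, \eqref{eq:SVE} is equivalent to the following martingale problem for the law of $X$:
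\begin{equation}\label{eq:MP}
Z:=\Res*(X-g)\ \text{ is a driver with }\ \beta_t=b(X_t),\quad \alpha^i_t=\sigma_i(X^i_t)^2 .
\end{equation}

\begin{definition}\label{def:locmon}
A function $\sigma:\R\to\R_+$ is \emph{essentially locally monotone} if every point has a neighborhood on which $\sigma=hm$, with $h$ continuous and strictly positive and $m$ monotone.
\end{definition}

\begin{example}
Strictly positive continuous functions and nonnegative monotone functions have this property. So do $(x^+)^\gamma h(x)$ and $(x^+)^\gamma((1-x)^+)^{\gamma'}h(x)$, for $\gamma,\gamma'>0$ and $h>0$ continuous. The function $|x|^\gamma$ does not.
\end{example}

Laws will be compared through the following functionals.

\begin{definition}\label{def:D}
Let $\Dcal_T$ be the set of maps $F:C([0,T];\R^d)\to\R$ of the form
\[
F(x)=f\Big(\int_0^T\varphi_1(t)\cdot x_t\,dt,\ldots,\int_0^T\varphi_m(t)\cdot x_t\,dt\Big),
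\]
where $\varphi_l\in C([0,T];\R^d_+)$, the function $f$ is smooth with bounded derivatives of all positive orders, and $\partial_k\partial_lf\ge0$ for all $k$ and $l$.
\end{definition}

\begin{lemma}\label{lem:determine}
There is a countable subset of $\Dcal_T$ whose expectations determine the law of any continuous process $X$ on $[0,T]$ with $\E[\sup_{t\le T}|X_t|]<\infty$.
\end{lemma}

\begin{proof}
All second derivatives of $f_0(v):=(1+(v_1+\cdots+v_m)^2)^{1/2}$ are strictly positive. For $f\in C_c^\infty(\R^m)$ and a large integer $N$, both $Nf_0$ and $Nf_0+f$ are thus allowed in Definition~\ref{def:D}, and their difference is $f$. Now let $f$ and the $\varphi_l$ range over countable dense sets.
\end{proof}

\subsection{Cooperative lifts}

Throughout the rest of this section we fix an admissible kernel $K$, a cooperative matrix $B\in\R^{d\times d}$, a curve $g\in AC$, and $F\in\Dcal_T$.

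Lemma~\ref{lem:kernel} provides completely monotone kernels $K^n$ with $0\le K_i^n\le K_i$ that approximate $K$ and have the form
\[
K^n_i(t)=\kappa_i\,(e^{tJ_i})_{11},\qquad \kappa_i>0,\quad J_i\text{ cooperative}.
\]
We suppress the dependence of $\kappa_i$ and $J_i$ on $n$. Given an $\R^d$-valued semimartingale $N$, consider the linear system
\begin{equation}\label{eq:lift}
dU^i=J_iU^idt+\kappa_ie_1\big((BY)_idt+dN^i\big),\qquad dV^l=\varphi_l\cdot Y\,dt,\qquad Y^i:=g_i+U^{i,1},
\end{equation}
where $e_1$ is the first unit vector and $U^{i,1}$ is the first coordinate of $U^i$. If the system starts from zero, then
\begin{equation}\label{eq:Y}
Y=g+K^n*(BYdt+dN)\qquad\text{and}\qquad f(V_T)=F(Y).
\end{equation}
For $z=(U^1,\ldots,U^d,V)$, equation \eqref{eq:lift} reads
\[
dz=(A(t)z+a(t))dt+\sum_i\kappa_i\be_i\,dN^i .
\]
Here $\be_i$ is the unit vector of the coordinate $U^{i,1}$, the maps $A$ and $a$ are continuous, and $A(t)$ is cooperative. By variation of constants,
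\begin{equation}\label{eq:voc}
V_T=\overline V(t,z_t)+\sum_i\int_{(t,T]}\Lambda_i(r)\,dN^i_r ,
\end{equation}
where $\overline V(t,z)$ is the terminal value in the absence of $N$. The coefficients are $\Lambda^l_i(r)=\int_r^T\varphi_l(t)\cdot y(t-r)dt$, where $y$ solves $y=K^n_ie_i+K^n*(By)$. Since $0\le K^n_j\le K_j$ for all $j$, the $L^1(0,T)$-norm of $y$ is bounded uniformly in $n$. Hence so is $\sup_r|\Lambda_i(r)|$.

Now fix nonnegative $s_1,\ldots,s_d\in C_c^\infty(\R)$ and take $dN^i=s_i(Y^i)dW^i$. Then \eqref{eq:lift} is a stochastic differential equation that is smooth in $z$ with bounded derivatives. Define
\[
u(t,z):=\E[f(V_T)\,|\,z_t=z]\qquad\text{and}\qquad u_n:=u(0,0).
\]
By the classical theory, $u$ is smooth in $z$ with bounded derivatives of all positive orders, and it solves
\begin{equation}\label{eq:backward}
\partial_tu+\mathcal Gu=0,\qquad \mathcal G:=(Az+a)\cdot\nabla+\frac12\sum_jq_j(t,z_j)\partial_j^2 .
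\end{equation}
Here $q_j(t,z_j)=\kappa_i^2s_i(g_i(t)+z_j)^2$ if $z_j$ is the coordinate $U^{i,1}$, and $q_j=0$ otherwise.

\begin{lemma}\label{lem:u}
There is a constant $C_1$, depending only on $K,B,T$ and $F$, such that for all $t$ and $z$:
\begin{enumerate}
\item $\partial_j\partial_ku(t,z)\ge0$ for all $j$ and $k$;
\item $\kappa_i|\be_i\cdot\nabla u(t,z)|\le C_1$ for all $i$;
\item $|u(t,z)-f(\overline V(t,z))|\le C_1\max_i\sup s_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $w_{jk}:=\partial_j\partial_ku$, and let primes denote derivatives in space. Since $q_j$ depends on $z$ only through $z_j$, differentiating \eqref{eq:backward} twice yields
\[
\Big(\partial_t+\mathcal G+\frac12q_j'\partial_j+\frac12q_k'\partial_k+\frac12\delta_{jk}q_j''+A_{jj}+A_{kk}\Big)w_{jk}
=-\sum_{l\ne j}A_{lj}w_{lk}-\sum_{l\ne k}A_{lk}w_{jl}.
\]
The operator on the left is that of a diffusion with a bounded potential. The coefficients $A_{lj}$ and $A_{lk}$ on the right are nonnegative, and $w_{jk}(T,\cdot)\ge0$. The Feynman--Kac formula therefore shows that the bounded function $\mu(t):=\max_{j,k}\sup_zw_{jk}(t,z)^-$ satisfies $\mu(t)\le C\int_t^T\mu(r)dr$. Hence $\mu=0$.

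(ii) The derivative $\xi$ of the flow in the direction $\kappa_i\be_i$ solves
\[
d\xi=A\xi\,dr+\sum_j\kappa_js_j'(Y^j)(\be_j\cdot\xi)\,\be_j\,dW^j,\qquad \xi_t=\kappa_i\be_i .
\]
Dividing each noisy coordinate by the corresponding stochastic exponential gives a linear random ODE with a cooperative matrix. Thus all coordinates of $\xi$ are nonnegative. Moreover $\E[\xi]$ solves the equation without noise, so the $V$-part $\xi^V$ satisfies $\E[\xi^V_T]=\Lambda_i(t)$. Consequently
\[
\kappa_i|\be_i\cdot\nabla u(t,z)|=\big|\E[\nabla f(V_T)\cdot\xi_T^V]\big|\le\sup|\nabla f|\sum_l\Lambda_i^l(t).
\]

(iii) This follows from \eqref{eq:voc} and It\^o's isometry.
\end{proof}

\subsection{Comparison with the lifts}

We next compare $u_n$ with a general Volterra process. It is essential that the constant below does not depend on $s_1,\ldots,s_d$.

\begin{proposition}\label{prop:compare}
Let $X=G+K*dZ$, where $Z$ is a driver with characteristics $(\beta,\alpha)$ and $G$ is an adapted process with paths in $AC$ and $\E[\|G\|_T]<\infty$. Set
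\[
\Ecal:=\E\Big[\|G-g\|_T+\int_0^T|\beta_t-BX_t|dt\Big]
\]
and fix $\eta>0$. There is a constant $C_2$, depending only on $K,B,T$ and $F$, such that the following holds.
\begin{enumerate}
\item If $\alpha^i_t\le s_i(y)^2$ for all $i$, all $t\le T$ and all $y$ with $|y-X^i_t|\le\eta$, then
\[
\E[F(X)]\le\liminf_{n\to\infty}u_n+C_2\Ecal .
\]
\item If $\alpha^i_t\ge s_i(y)^2$ for all such $i$, $t$ and $y$, then
\[
\E[F(X)]\ge\limsup_{n\to\infty}u_n-C_2\Ecal .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Set $Y^n:=G+K^n*dZ$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:unif}
\E\big[\sup_{t\le T}|X_t-Y^n_t|\big]\to0 .
\end{equation}
Let $\Res^n$ be the resolvent of the first kind of $K^n$. Since $K_i^n$ is nonincreasing, $\Res^n_i([0,T])\le1/K^n_i(T)$. Regard $d(G-g)$ as a measure with mass $G_0-g(0)$ at zero, and define an adapted process of finite variation by $\Theta_{0-}=0$ and
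\[
d\Theta:=(\beta-BY^n)dt+\Res^n*d(G-g).
\]
It is continuous except for a jump at time zero. Since $K^n_i(T)\to K_i(T)>0$, its total variation $|\Theta|$ on $[0,T]$ satisfies $\limsup_n\E[|\Theta|]\le C\Ecal$, with $C$ depending only on $K$ and $T$.

Let $M$ be the martingale part of $Z$. As $K^n*\Res^n=1$, we have
\[
Y^n=g+K^n*(BY^ndt+dM+d\Theta).
\]
By \eqref{eq:Y}, $Y^n$ is thus the process $Y$ of the lift $z$ driven by $N=M+\Theta$, with $z_{0-}=0$. Set
\[
\tau_n:=T\wedge\inf\{t:|X_t-Y^n_t|\ge\eta\}.
\]
We apply It\^o's formula to $u(t,z_t)$ and use \eqref{eq:backward}. By Lemma~\ref{lem:u}(ii), the integral against $M$ is a martingale, and the contribution of $\Theta$, including its initial jump, is at most $dC_1|\Theta|$ in absolute value. Hence
\begin{equation}\label{eq:ito}
\Big|\E[u(\tau_n,z_{\tau_n})]-u_n-\frac12\sum_i\kappa_i^2\,\E\int_0^{\tau_n}(\be_i\cdot\nabla)^2u(t,z_t)\big(\alpha^i_t-s_i(Y^{n,i}_t)^2\big)dt\Big|\le dC_1\E[|\Theta|].
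\end{equation}
By Lemma~\ref{lem:u}(i) and the definition of $\tau_n$, the integrand is nonpositive in case (i) and nonnegative in case (ii).

It remains to replace $u(\tau_n,z_{\tau_n})$ by $F(Y^n)=f(V_T)$. The two agree on $\{\tau_n=T\}$. On $\{\tau_n<T\}$ we use Lemma~\ref{lem:u}(iii), formula \eqref{eq:voc} and the Cauchy--Schwarz inequality, and obtain
\[
\E\big[|u(\tau_n,z_{\tau_n})-F(Y^n)|\big]\le C'\,\P(\tau_n<T)^{1/2}+C\,\E[|\Theta|].
\]
Here $C$ depends only on $K,B,T$ and $F$, while $C'$ may depend on the $s_i$ and on $\alpha$ but not on $n$. By \eqref{eq:unif}, $\P(\tau_n<T)\to0$ and $\E[F(Y^n)]\to\E[F(X)]$. Both claims now follow from \eqref{eq:ito}.
\end{proof}

\section{Uniqueness in law}\label{sec:unique}

\subsection{The comparison theorem}

Proposition~\ref{prop:compare} orders two processes when a smooth function fits between their volatilities with some room to spare. The next theorem needs no such room.

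\begin{theorem}\label{thm:compare}
Let $K$ be of fractional type, $g\in AC$, and $b(x)=b^0+Bx$ with $B$ cooperative. Let $X$ and $\widetilde X$ be solutions of \eqref{eq:SVE} with diffusion coefficients $\sigma_i$ and $\widetilde\sigma_i$, respectively. Suppose that each $\sigma_i$ is essentially locally monotone and that $\sigma_i\le\widetilde\sigma_i$. Then
\[
\E[F(X)]\le\E[F(\widetilde X)]\qquad\text{for all }T>0\text{ and }F\in\Dcal_T .
\]
\end{theorem}

\begin{proof}
Adding $b^0_i\int_0^\cdot K_i(r)dr$ to $g_i$, we may assume that $b^0=0$. Write $M^i:=\int_0^\cdot\sigma_i(X^i_r)dW^i_r$. We shall modify $X$ using three parameters: $R$ large, $c\in(1/2,1)$ and $\delta$ small.

\emph{Step 1: localization.} Let $\psi_i:\R\to[-1,1]$ be the continuous function that Lemma~\ref{lem:separate} associates with $\sigma_i$. Define
\[
p^i_t:=R\int_{t-1/R}^t\psi_i(X^i_{r\vee0})dr,
\]
\[
\tau:=\inf\Big\{t:\ |X^i_t|\ge R\ \text{ or }\ |p^i_t-\psi_i(X^i_t)|\ge\tfrac1{10}\ \text{ for some }i\Big\}.
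\]
The process $p$ is adapted, and $\|p\|_T\le d(1+2RT)$. By path continuity, $\tau\to\infty$ almost surely as $R\to\infty$. Set
\[
\widehat Z_t:=\int_0^tBX_rdr+M_{t\wedge\tau},\qquad \widehat X:=g+K*d\widehat Z .
\]
Then $\widehat X=X$ on $[0,\tau]$, and $\E\int_0^T|\widehat X_t-X_t|dt\to0$ as $R\to\infty$ by It\^o's isometry and dominated convergence.

\emph{Step 2: slowing down and shifting.} In the filtration $(\Fcal_{ct})_{t\ge0}$, consider
\[
X'_t:=\widehat X_{ct}+\delta p_{ct},\qquad Z'^i_t:=c^{H_i-1/2}\widehat Z^i_{ct}.
\]
The process $Z'$ is a driver with characteristics
\begin{equation}\label{eq:scaled}
\beta'^i_t=c^{H_i+1/2}(BX_{ct})_i,\qquad \alpha'^i_t=c^{2H_i}\sigma_i(X^i_{ct})^21_{\{ct<\tau\}} .
\end{equation}
With $\rho_i(t):=t^{H_i-1/2}(k_i(ct)-k_i(t))$ we have $K_i(ct)=c^{H_i-1/2}(K_i(t)+\rho_i(t))$. Therefore
\[
X'=G+K*dZ',\qquad G_t:=g(ct)+\delta p_{ct}+(\rho*dZ')_t .
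\]
Since $k_i\in C^1(\R_+)$, the function $\rho_i$ is absolutely continuous with $\rho_i(0)=0$, and $|\dot\rho_i(t)|\le\e(c)\,t^{H_i-1/2}$ on $(0,T]$, where $\e(c)\to0$ as $c\to1$. By the stochastic Fubini theorem, $\rho*dZ'$ has paths in $AC$ with derivative $\dot\rho*dZ'$. It follows that $\E[\|\rho*dZ'\|_T]\le C\e(c)$. Moreover $\|g(c\,\cdot)-g\|_T\to0$ as $c\to1$, because dilations act continuously on $L^1$.

Let $\Ecal'$ be the error term of Proposition~\ref{prop:compare} for $X'$. If we let first $\delta\to0$, then $c\to1$ and then $R\to\infty$, the estimates above and Step 1 give
\begin{equation}\label{eq:limits}
\Ecal'\to0\qquad\text{and}\qquad\E[F(X')]\to\E[F(X)].
\end{equation}

\emph{Step 3: separation.} Fix $R$ and $c$. For all small $\delta$, Lemma~\ref{lem:separate} with $q=c^{H_i}$ provides nonnegative $s_i\in C_c^\infty(\R)$ such that, for $\eta:=\delta/10$,
\begin{align}
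c^{H_i}\sigma_i(x)&\le s_i(y)&&\text{if }|x|\le R\text{ and }|y-x-\delta\psi_i(x)|\le2\eta,\label{eq:sepa}\\
s_i(y)&\le\sigma_i(x)&&\text{if }|y-x|\le\eta.\label{eq:sepb}
\end{align}
Suppose that $ct<\tau$ and put $x:=X^i_{ct}$. Then $|x|\le R$ and $|X'^i_t-x-\delta\psi_i(x)|\le\eta$. By \eqref{eq:scaled} and \eqref{eq:sepa}, $\alpha'^i_t\le s_i(y)^2$ whenever $|y-X'^i_t|\le\eta$. For $ct\ge\tau$ this inequality is trivial. Thus Proposition~\ref{prop:compare}(i) applies to $X'$.

By \eqref{eq:sepb} and $\sigma_i\le\widetilde\sigma_i$, Proposition~\ref{prop:compare}(ii) applies to $\widetilde X$, whose error term is zero. The numbers $u_n$ are the same in both cases, so
\[
\E[F(X')]-C_2\Ecal'\le\liminf_{n\to\infty}u_n\le\limsup_{n\to\infty}u_n\le\E[F(\widetilde X)].
\]
Since $C_2$ does not depend on $R$, $c$ or $\delta$, the theorem follows from \eqref{eq:limits}.
\end{proof}

\subsection{The uniqueness theorem}

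We can now prove the main result of the paper.

\begin{theorem}\label{thm:unique}
Let $K$ be of fractional type and $g\in AC$. Let $b$ and $\sigma_1,\ldots,\sigma_d$ have at most linear growth, and assume the following.
\begin{enumerate}
\item Each $\sigma_i$ is essentially locally monotone.
\item There are $b^0\in\R^d$, a cooperative matrix $B$ and a locally bounded measurable map $\ell:\R^d\to\R^d$ such that
\[
b_i(x)=b^0_i+(Bx)_i+\sigma_i(x_i)\ell_i(x).
\]
\end{enumerate}
Then any two solutions of \eqref{eq:SVE} have the same law.
\end{theorem}

\begin{proof}
Suppose first that $\ell=0$, and let $X$ and $\widetilde X$ be two solutions. Theorem~\ref{thm:compare} applies in both directions, so $\E[F(X)]=\E[F(\widetilde X)]$ for all $T$ and $F\in\Dcal_T$. By Lemma~\ref{lem:determine} the laws coincide.

In general, let $\P$ be the law of a solution on the canonical path space, and define $Z$ as in \eqref{eq:MP}. Set
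\[
\tau_R:=R\wedge\inf\{t:|X_t|\ge R\},\qquad \vartheta^i_t:=\frac{\ell_i(X_t)}{\sigma_i(X^i_t)}1_{\{\sigma_i(X_t^i)>0\}} .
\]
The integral of $-\vartheta$ against $Z-\int_0^\cdot b(X_t)dt$, stopped at $\tau_R$, has bounded quadratic variation. Its stochastic exponential thus defines a probability measure $\Q_R$ equivalent to $\P$. Under $\Q_R$, the drift of $Z$ is $b^0+BX$ up to $\tau_R$ and $b(X)$ afterwards. This drift has linear growth uniformly in $R$, so the bound \eqref{eq:moments} gives $\Q_R(\tau_R\le T)\to0$ for every $T$.

The measures $\Q_R$ are consistent on the $\sigma$-algebras $\Fcal_{\tau_R}$. Together with the last limit this implies that they have a common extension $\Q$, see \cite[Theorem~1.3.5]{SV:79}. The measure $\Q$ solves \eqref{eq:MP} with $\ell=0$. By the first part of the proof it does not depend on the choice of $\P$. On $\Fcal_{\tau_R}$, the density of $\P$ with respect to $\Q$ is the stochastic exponential of the integral of $\vartheta$ against $Z-\int_0^\cdot(b^0+BX_t)dt$. Hence $\P$ is determined on every $\Fcal_{\tau_R}$, and therefore on the whole path space.
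\end{proof}

\begin{remark}
If $d=1$ and $\sigma$ is locally bounded away from zero, condition (ii) holds for every measurable $b$ of linear growth. Condition (i) cannot simply be dropped. For $K=1$, $g=b=0$ and $\sigma(x)=|x|^\gamma$ with $0<\gamma<1/2$, uniqueness in law fails by the classical example of \cite{G:62}.
\end{remark}

\subsection{General completely monotone kernels}

The scaling of $K$ was used only to produce the factor $c^{H_i}$. Without it, the argument still gives uniqueness for almost all sizes of the noise.

\begin{proposition}
Let $K$ be admissible, and let $g$, $b$ and $\sigma_i$ be as in Theorem~\ref{thm:compare}. For all but countably many $\theta>0$, uniqueness in law holds for \eqref{eq:SVE} with the coefficients $\theta\sigma_i$.
\end{proposition}

\begin{proof}
Let $X$ and $\widetilde X$ be solutions for parameters $\theta<\widetilde\theta$. Repeat the proof of Theorem~\ref{thm:compare} with $c=1$, applying Lemma~\ref{lem:separate} to $\widetilde\theta\sigma_i$ with $q=\theta/\widetilde\theta$. This gives $\E[F(X)]\le\E[F(\widetilde X)]$. For fixed $F$, the sets of values of $\E[F(X)]$ that belong to different parameters are thus ordered. At most countably many of them can contain two points. Lemma~\ref{lem:determine} concludes the proof.
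\end{proof}

\section{Examples and applications}\label{sec:ex}

Unless stated otherwise, $K$ is of fractional type throughout this section.

\subsection{Polynomial forward variance curve models}

To a solution of \eqref{eq:SVE} with driver $Z$ we associate the curves
\[
\lambda_t(x):=g(t+x)+\int_0^tK(t+x-r)\,dZ_r,\qquad x\ge0 .
\]
If $b=0$, then $\lambda_t(x)=\E[X_{t+x}|\Fcal_t]$ is the forward curve of \cite{CS:21}.

\begin{corollary}\label{cor:markov}
Under the assumptions of Theorem~\ref{thm:unique}, $(\lambda_t)_{t\ge0}$ is an $AC$-valued Markov process whose law is uniquely determined.
\end{corollary}

\begin{proof}
By \eqref{eq:MP}, $\lambda$ is a functional of $X$, so its law is unique. Locally we have $|K_i'(r)|\le Cr^{H_i-3/2}$. The $x$-derivative of the integral in the definition of $\lambda^i_t(x)$ therefore has $L^2(\P)$-norm at most $Cx^{H_i-1}$, which is integrable at zero. By the stochastic Fubini theorem, $\lambda_t\in AC$ almost surely.

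Next, $X_{t+\cdot}=\lambda_t+K*d(Z_{t+\cdot}-Z_t)$. Hence the conditional laws of $X_{t+\cdot}$ given $\Fcal_t$ and given $\lambda_t$ both solve \eqref{eq:MP} with input curve $\lambda_t$, almost surely. By Theorem~\ref{thm:unique} they coincide. Since $\lambda_{t+\cdot}$ is a functional of $\lambda_t$ and $X_{t+\cdot}$, the Markov property follows.
\end{proof}

\begin{corollary}
For all $c_0,c_1,c_2\in\R$ and $\lambda_0\in AC$, the polynomial Volterra model \eqref{eq:model} has at most one solution in law. Its forward curve is a Markov process, and the law of $VIX_t^2=\frac1\Delta\int_0^\Delta\lambda_t(x)dx$ is uniquely determined.
\end{corollary}

\begin{proof}
The coefficient $\sigma:=\sqrt{C^+}$ is continuous, and it is monotone near each simple root of $C$. It is thus essentially locally monotone unless $C(v)=c_2(v-v_0)^2$ with $c_2>0$. In that case $\sigma$ is Lipschitz continuous, so pathwise uniqueness and uniqueness in law hold, and the proof of Corollary~\ref{cor:markov} applies unchanged.
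\end{proof}

\subsection{Rough CEV and related models}

Let $d=1$ and $g\equiv v_0\ge0$. Let $b$ and $\sigma$ be continuous on $\R_+$ with linear growth, $b(0)\ge0$ and $\sigma(0)=0$. Then \eqref{eq:SVE} has an $\R_+$-valued solution by \cite[Theorem~3.6]{ALP:19}.

\begin{corollary}\label{cor:CEV}
Suppose in addition that $b$ is locally Lipschitz and that $\sigma(v)=v^\gamma h(v)$, where $\gamma\in(0,1]$ and $h$ is continuous and strictly positive on $\R_+$. Then there is exactly one $\R_+$-valued solution in law.
\end{corollary}

\begin{proof}
Extend $\sigma$ by zero and $b$ by $b(0)$ to the negative half-line. Apply Theorem~\ref{thm:unique} with $b^0=b(0)$, $B=0$ and $\ell(v)=(b(v)-b(0))1_{\{v>0\}}/\sigma(v)$.
\end{proof}

This includes the power coefficients for which \cite{XZ:26} disprove pathwise uniqueness. If the drift is affine, Theorem~\ref{thm:compare} and a smoothing of the payoff show in addition that the price of a call on realized variance is nondecreasing in the function $\sigma$.

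\begin{remark}
Let $V$ be the solution in Corollary~\ref{cor:CEV}, and consider an asset with
\[
dS=S\sqrt V\big(\varrho\,dW+\sqrt{1-\varrho^2}\,dW^\perp\big),
\]
where $(W,W^\perp)$ is a two-dimensional Brownian motion. Conditionally on $W^\perp$, the process $V$ still solves \eqref{eq:MP}. By uniqueness it is therefore independent of $W^\perp$. Since $\sigma>0$ on $(0,\infty)$, the integral $\int_0^\cdot\sqrt{V_t}\,dW_t$ is a functional of $V$. Hence the joint law of $(S,V)$ is unique too.
\end{remark}

\subsection{A continuous polynomial process without uniqueness}

We finally show that in infinite dimensions the moment formula does not imply uniqueness, even for continuous processes. Let $D$ be the finitely supported sequences and $P^D$ the polynomials in finitely many coordinates of $y\in\ell^2$. For positive constants $\gamma_k$, the operator
\begin{equation}\label{eq:chain}
Lp(y):=\frac12\sum_{k\ge1}\gamma_k\,y_ky_{k+1}\,\partial_k^2p(y),\qquad p\in P^D,
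\end{equation}
is polynomial in the sense of \cite{CS:21}. It acts on a monomial by replacing a repeated factor $y_k$ with $y_{k+1}$. No variable ever disappears, so repeated application raises the largest index by at most the degree. The sum of the indices increases at each step. Hence $L^jp=0$ for large $j$, and $e^{tL}p\in P^D$ is well defined.

\begin{proposition}\label{prop:counter}
There are constants $\gamma_k$ and a point $y^0\in\ell^2$ such that the martingale problem for \eqref{eq:chain} has two continuous $\ell^2$-valued solutions $\lambda$ with nonnegative coordinates, initial value $y^0$ and different laws. Both satisfy
\[
\E[p(\lambda_T)|\Fcal_t]=e^{(T-t)L}p(\lambda_t)\qquad\text{for all }p\in P^D\text{ and }t\le T.
\]
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ be independent Feller diffusions, $d\xi_k=\sqrt{\xi_k}\,dW^k$ with $\xi_k(0)=1$. Each is absorbed at zero in finite time. We can thus choose $\e_k\in(0,1)$ such that, on an event $\Omega_0$ of probability at least $3/4$ and for all $k$,
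\[
\xi_k\in[\tfrac12,2]\text{ on }[0,\e_k],\qquad \sup\xi_k\le1/\e_k,\qquad \xi_k=0\text{ on }[1/\e_k,\infty).
\]
Choose $T_k\ge2/\e_k$ such that $T_k\ge2T_{k-1}/(\e_{k-1}\e_k^2)$ for $k\ge2$. Given $n$, set $U^n_k\equiv1$ for $k\ge n$ and, going downwards,
\[
U^n_k(t):=\xi_k\Big(T_k\int_0^tU^n_{k+1}(r)dr\Big),\qquad k<n .
\]
The processes $U^n_k$, $k<n$, are orthogonal continuous martingales with $d\langle U^n_k\rangle=T_kU^n_kU^n_{k+1}dt$. They form a finite dimensional polynomial diffusion.

Call $k$ \emph{alive} if $U^n_k\in[\frac12,2]$ on $[0,1]$. On $\Omega_0$, suppose that $k+1\le n$ is alive. Then $U^n_k$ vanishes from time $2/(T_k\e_k)\le1$ on, and $\int_0^1U^n_k(r)dr\le2/(T_k\e_k^2)$. If $k\ge2$, the clock of $U^n_{k-1}$ is then at most $\e_{k-1}$ at time $1$, so $k-1$ is alive. As $n$ is alive, we obtain on $\Omega_0$
\begin{equation}\label{eq:parity}
U^n_1(1)\ge\tfrac12\quad\text{for odd }n,\qquad U^n_1(1)=0\quad\text{for even }n .
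\end{equation}

Let $L'$ be the operator \eqref{eq:chain} with $\gamma_k=T_k$. For each $p\in P^D$ and all large $n$, the finite dimensional moment formula gives $\E[p(U^n(T))|\Fcal_t]=e^{(T-t)L'}p(U^n(t))$. All moments of each coordinate are therefore bounded in $n$, and the laws of $U^n$ are tight on $C(\R_+;\R^{\mathbb N})$. Every limit point $U$ solves the martingale problem for $L'$ and satisfies the moment formula. By \eqref{eq:parity}, limit points along odd and along even $n$ have different laws.

Finally, $\E[U_k(t)^2]=1+T_kt$. Put $y^0_k:=2^{-k}(1+T_k)^{-1/2}$. By Doob's inequality, $\lambda:=(y^0_kU_k)_{k\ge1}$ has continuous paths in $\ell^2$. It solves the martingale problem for \eqref{eq:chain} with $\gamma_k=T_ky^0_k/y^0_{k+1}$.
\end{proof}

The constants $\gamma_k$ in this example are unbounded. We do not know whether uniqueness can fail when the coefficients are continuous on the Hilbert space.

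\appendix

\section{Auxiliary results}

\begin{lemma}\label{lem:kernel}
Let $K$ be admissible. For large $n$ there are completely monotone kernels $K^n_i(t)=\kappa_i(e^{tJ_i})_{11}$, with $\kappa_i>0$ and $J_i$ cooperative, such that $0\le K^n_i\le K_i$, $K^n\to K$ pointwise on $(0,\infty)$, and
\[
\E\big[\sup_{t\le T}|((K-K^n)*dZ)_t|\big]\to0
\]
for every driver $Z$ and every $T$.
\end{lemma}

\begin{proof}
We argue componentwise and drop the index $i$. By Bernstein's theorem, $K(t)=\int_{[0,\infty)}e^{-xt}\mu(dx)$ for a nonnegative measure $\mu$. Set
\[
K^n(t):=\int_{[0,n]}e^{-x_nt}\mu(dx),\qquad x_n:=\lceil nx\rceil/n .
\]
Then $0\le K^n\le K$ and $K^n\to K$ pointwise, hence also in $L^2_{\rm loc}$.

Write $K^n(t)=\kappa\int e^{-xt}\pi(dx)$, where $\pi$ is a finitely supported probability measure. In the basis of orthonormal polynomials of $L^2(\pi)$, multiplication by $-x$ is a symmetric tridiagonal matrix $J$. We choose the signs of the basis vectors so that the first one is the constant $1$ and the off-diagonal entries of $J$ are nonnegative. Then $K^n(t)=\kappa(e^{tJ})_{11}$.

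For $h\le1$ we have $e^{-x_nt}(1-e^{-x_nh})\le e^{-xt}(1-e^{-xh}+h)$, and so
\[
0\le K^n(t)-K^n(t+h)\le K(t)-K(t+h)+hK(t).
\]
Assuming $H\le1$, as we may, this gives $\omega_{K-K^n}(h)\le Ch^{2H}$ uniformly in $n$. We also have $\omega_{K-K^n}(h)\le C\e_n^2$, where $\e_n:=\|K-K^n\|_{L^2(0,T+1)}\to0$. Hence $\omega_{K-K^n}(h)\le C\e_nh^H$. The last claim follows from \eqref{eq:BDG} with $p$ large and Kolmogorov's continuity criterion.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $\sigma$ be essentially locally monotone. There is a continuous function $\psi:\R\to[-1,1]$ with the following property. For all $q\in(0,1)$, $R>0$ and all sufficiently small $\delta>0$, there is a nonnegative $s\in C_c^\infty(\R)$ such that, with $\eta:=\delta/10$,
\begin{enumerate}
\item $q\sigma(x)\le s(y)$ whenever $|x|\le R$ and $|y-x-\delta\psi(x)|\le2\eta$;
\item $s(y)\le\sigma(z)$ whenever $|y-z|\le\eta$.
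\end{enumerate}
\end{lemma}

\begin{proof}
Call a point \emph{regular} if it has a neighborhood on which $\sigma$ is either identically zero, or continuous and strictly positive. Let $S_+$ be the set of non-regular points at which $m$ in Definition~\ref{def:locmon} can be chosen nondecreasing. Define $S_-$ in the same way with $m$ nonincreasing.

These sets are disjoint. Indeed, suppose that $\sigma$ has both representations on an open interval. If $\sigma$ vanishes at some point of the interval, it vanishes to the left and to the right of that point. Otherwise $\sigma$ is strictly positive and can jump neither up nor down, so it is continuous. In both cases the points of the interval are regular.

The set $S_+\cup S_-$ of non-regular points is closed, and both $S_+$ and $S_-$ are relatively open in it. Hence both are closed, and there is a continuous $\psi:\R\to[-1,1]$ with $\psi=\pm1$ on $S_\pm$.

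Write $x^\delta:=x+\delta\psi(x)$. We claim that for small $\delta$,
\begin{equation}\label{eq:dom}
q\sigma(x)\le\sigma(z)\qquad\text{whenever }|x|\le R\text{ and }|z-x^\delta|\le\delta/2 .
\end{equation}
A regular point has a neighborhood $O$ such that $q\sigma(x)\le\sigma(z)$ for all $x,z\in O$. A point of $S_\pm$ has a neighborhood $O$ on which $\pm\psi\ge1/2$ and $\sigma=hm$, with $\pm m$ nondecreasing and $qh(x)\le h(z)$ for all $x,z\in O$. If $x,z\in O$ and $|z-x^\delta|\le\delta/2$, then $\pm(z-x)\ge0$. Thus $m(x)\le m(z)$, and again $q\sigma(x)\le\sigma(z)$. Finitely many of these neighborhoods cover $[-R,R]$. Since $|z-x|\le2\delta$ in \eqref{eq:dom}, for small $\delta$ the points $x$ and $z$ lie in a common one. This proves the claim.

Now define
\[
\overline s(y):=\sup\{q\sigma(x):\ |x|\le R,\ |y-x^\delta|<3\eta\},\qquad\sup\emptyset:=0 .
\]
This function is bounded, lower semicontinuous and compactly supported. Let $s$ be its convolution with a smooth probability density supported in $(-\eta,\eta)$. If $x$ and $y$ are as in (i), then $\overline s\ge q\sigma(x)$ on $(y-\eta,y+\eta)$, which gives (i). If $|y-z|\le\eta$ and $|y'-y|<\eta$, then every $x$ that enters the definition of $\overline s(y')$ satisfies $|z-x^\delta|<5\eta=\delta/2$. By \eqref{eq:dom} we get $\overline s(y')\le\sigma(z)$, which gives (ii).
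\end{proof}

\begin{thebibliography}{99}

\bibitem[Abi Jaber et~al.(2024a)]{ABB:24}
E.~Abi Jaber, C.~Bayer, and S.~Breneis. State spaces of multifactor approximations of nonnegative Volterra processes. Preprint, 2024.

\bibitem[Abi Jaber et~al.(2024b)]{ACPPS:24}
E.~Abi Jaber, C.~Cuchiero, L.~Pelizzari, S.~Pulido, and S.~Svaluto-Ferro. Polynomial Volterra processes. arXiv:2403.14251, 2024.

\bibitem[Abi Jaber and El Euch(2019)]{AE:19}
E.~Abi Jaber and O.~El Euch. Multifactor approximation of rough volatility models. \emph{SIAM J. Financial Math.}, 10:309--349, 2019.

\bibitem[Abi Jaber et~al.(2019)]{ALP:19}
E.~Abi Jaber, M.~Larsson, and S.~Pulido. Affine Volterra processes. \emph{Ann. Appl. Probab.}, 29:3155--3200, 2019.

\bibitem[Cox et~al.(1996)]{CFG:96}
J.~T. Cox, K.~Fleischmann, and A.~Greven. Comparison of interacting diffusions and an application to their ergodic theory. \emph{Probab. Theory Related Fields}, 105:513--528, 1996.

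\bibitem[Cuchiero et~al.(2012)]{CKT:12}
C.~Cuchiero, M.~Keller-Ressel, and J.~Teichmann. Polynomial processes and their applications to mathematical finance. \emph{Finance Stoch.}, 16:711--740, 2012.

\bibitem[Cuchiero and Svaluto-Ferro(2021)]{CS:21}
C.~Cuchiero and S.~Svaluto-Ferro. Infinite-dimensional polynomial processes. \emph{Finance Stoch.}, 25:383--426, 2021.

\bibitem[Filipovi\'c and Larsson(2016)]{FL:16}
D.~Filipovi\'c and M.~Larsson. Polynomial diffusions and applications in finance. \emph{Finance Stoch.}, 20:931--972, 2016.

\bibitem[Girsanov(1962)]{G:62}
I.~V. Girsanov. An example of non-uniqueness of the solution of the stochastic equation of K.~It\^o. \emph{Theory Probab. Appl.}, 7:325--331, 1962.

\bibitem[Gripenberg et~al.(1990)]{GLS:90}
G.~Gripenberg, S.-O. Londen, and O.~Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem[Hamaguchi(2025)]{Ha:25}
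Y.~Hamaguchi. Weak well-posedness of stochastic Volterra equations with completely monotone kernels and nondegenerate noise. \emph{Ann. Appl. Probab.}, 35, 2025.

\bibitem[Huber(2026)]{H:26}
F.~Huber. Pathwise non-uniqueness of the rough CIR and the rough Heston model. arXiv:2612.01310, 2026.

\bibitem[Joseph et~al.(2017)]{JKM:17}
M.~Joseph, D.~Khoshnevisan, and C.~Mueller. Strong invariance and noise-comparison principles for some parabolic stochastic PDEs. \emph{Ann. Probab.}, 45:377--403, 2017.

\bibitem[Jourdain and Pag\`es(2025)]{JP:25}
B.~Jourdain and G.~Pag\`es. Convex ordering for stochastic Volterra equations and their Euler schemes. \emph{Finance Stoch.}, 29, 2025.

\bibitem[Kallsen and Kr\"uhner(2020)]{KK:20}
J.~Kallsen and P.~Kr\"uhner. On uniqueness of solutions to martingale problems: counterexamples and sufficient criteria. \emph{Electron. J. Probab.}, 25, 2020.

\bibitem[Krylov(2000)]{K:00}
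N.~V. Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab. Theory Related Fields}, 117:1--16, 2000.

\bibitem[Mytnik(1998)]{M:98}
L.~Mytnik. Weak uniqueness for the heat equation with noise. \emph{Ann. Probab.}, 26:968--984, 1998.

\bibitem[Mytnik and Salisbury(2015)]{MS:15}
L.~Mytnik and T.~S. Salisbury. Uniqueness for Volterra-type stochastic integral equations. arXiv:1502.05513, 2015.

\bibitem[Neuman(2026)]{N:26}
E.~Neuman. Pathwise nonuniqueness in the rough Heston model. arXiv:2612.02277, 2026.

\bibitem[Stroock and Varadhan(1979)]{SV:79}
D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem[Xiong and Zheng(2026)]{XZ:26}
J.~Xiong and J.~Zheng. Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime. arXiv:2612.05782, 2026.

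\end{thebibliography}

\end{document}
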